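# The one-loop kernel of the clasper surgery map is asymptotically the free Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nozaki, Sato and Suzuki computed the kernel of the surgery map on one-loop Jacobi diagrams of degree $2m-1$ after passing to a quotient of the target. That kernel has rank about $(2g)^m/2$. We study the kernel with no quotient taken. It contains the degree $m$ part of the free Lie algebra over $\mathbb F_2$, and its rank is $\frac{(2g)^m}{m}\bigl(1+O(m^{-1/3})\bigr)$, uniformly in the genus $g$.

## 1. Introduction

Fix $g\ge1$, and put $N=2g$ and $X=\{1^\pm,\dots,g^\pm\}$. Let $\mathcal A_n=\bigoplus_l\mathcal A_{n,l}$ be the $\mathbb Z$-module of connected Jacobi diagrams with $n$ trivalent vertices and legs labelled by $X$, modulo the AS, IHX and self-loop relations. Here $l$ is the first Betti number. Clasper surgery defines a homomorphism
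$$\mathfrak s_n:\mathcal A_n\to Y_n\mathcal{IC}_{g,1}/Y_{n+1}$$
to a graded quotient of the monoid of homology cylinders. It is onto for $n\ge2$. Let $\mathfrak s_{n,l}$ be its restriction to $\mathcal A_{n,l}$.

Let $T=\bigoplus T_m=\mathbb F_2\langle X\rangle$, and let $L=\bigoplus L_m\subset T$ be the free Lie algebra. For a word $u=a_1\cdots a_m$ put
$$\bar u=a_m\cdots a_1,\qquad \hat u=a_1\cdots a_{m-1}a_ma_{m-1}\cdots a_1 .$$
Let $O(u)$ be the wheel whose legs read $u$. The map $\mathfrak s_{n,1}$ is injective for even $n$. For $n=2m-1\ge 3$, its kernel lies in the image of the injection
$$o:T_m\to\mathcal A_{2m-1,1},\qquad o(u)=O(\hat u)$$
(see §2). The problem is therefore to find
$$K_m:=o^{-1}(\operatorname{Ker}\mathfrak s_{2m-1,1})\cong\operatorname{Ker}\mathfrak s_{2m-1,1}.$$

### Previous results

Let $R_m\subset T_m$ be spanned by the elements $u+\bar u$. It has dimension $\frac12(N^m-N^{\lceil m/2\rceil})$.

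* The main theorem of Nozaki–Sato–Suzuki [2, Theorem 1.1] says that the kernel becomes $R_m$ once the target is divided by the image of certain symmetric two-loop diagrams. Hence $K_m\subset R_m$. They prove equality for $m=2,3$ and ask whether it always holds [2, Remark 3.18].
* They later showed that $K_4\ne R_4$ [3, Theorem 1.3].
* Faes, Massuyeau and Sato [4, Theorem B] bound the 2-torsion of $Y_{2m-1}\mathcal{IC}/Y_{2m}$ from below, using the LMO functor modulo 1 on the associated graded of the loop filtration.

To my knowledge, the best upper bound on $\dim K_m$ for general $m$ was asymptotic to $N^m/2$, and the order of growth of $\dim K_m$ was unknown.

### New results

All constants below, including those in $O(\cdot)$, are independent of both $g$ and $m$.

**Theorem 1.** *There is a constant $C$ such that, for all $g\ge1$ and $m\ge2$,*
$$L_m\subset K_m\qquad\text{and}\qquad \dim K_m/L_m\le C\,\frac{(2g)^m}{m^{4/3}}.$$
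*Consequently*
$$\operatorname{rank}_{\mathbb Z/2}\operatorname{Ker}\mathfrak s_{2m-1,1}=\frac{(2g)^m}{m}\bigl(1+O(m^{-1/3})\bigr).$$

This improves the bound of [2] by a factor asymptotic to $m/2$, and shows that the new bound is asymptotically attained.

**Corollary 2.** *Let $g\ge1$.*

1. *The image of $\operatorname{tor}\mathcal A_{2m-1,1}$ in $Y_{2m-1}\mathcal{IC}/Y_{2m}$ has rank $N^m\bigl(1-\frac1m+O(m^{-4/3})\bigr)$.*
2. *$K_m\ne R_m$ for every $m\ge4$.*
3. *The group $\operatorname{Ker}\mathfrak s_{2m-1}\big/\bigoplus_l\operatorname{Ker}\mathfrak s_{2m-1,l}$ is nonzero for every $m\ge4$. It surjects onto an $\mathbb F_2$-vector space of dimension at least $N^m\bigl(\frac12-\frac1m-O(m^{-4/3})\bigr)$.*

I do not determine the lower-order quotient $K_m/L_m$ exactly. It can be nonzero: $K_3/L_3$ has dimension $\binom N3$.

The inclusion $L_m\subset K_m$ follows quickly from a clasper relation of [2] (§3). The main work is the upper bound. In §4 we extract linear equations for $K_m$ from the two-loop part of the LMO functor. In §5 we show that, on a subspace of exponentially small relative codimension, every solution is a primitive element plus a cyclically invariant solution. In §6 we show that there are few cyclically invariant solutions.

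## 2. Quoted results and notation

Suppose $v,v'$ are legs of a diagram $J$ with the same label. Let $J_{vv'}$ be obtained by joining $v$ and $v'$ at a new trivalent vertex, which carries one new leg with that label. Its sign will not matter. We use the following four results.

**(F1)** [5] The map $\mathfrak s_n\otimes\mathbb Q$ is an isomorphism. Hence $\operatorname{Ker}\mathfrak s_n\subset\operatorname{tor}\mathcal A_n$.

**(F2)** [1, Proposition 5.2] The module $\mathcal A_{n,1}$ is torsion-free for even $n$. For $m\ge2$, the map $o$ is an isomorphism from $T_m$ onto $\operatorname{tor}\mathcal A_{2m-1,1}$.

**(F3)** [1, Theorem 1.1] There is a homomorphism $\bar z_{n+1}:Y_n\mathcal{IC}/Y_{n+1}\to\mathcal A_{n+1}\otimes\mathbb Q/\mathbb Z$ with the following property. For an $l$-loop diagram $J$, the $(l+1)$-loop part of $\bar z_{n+1}\mathfrak s_n(J)$ is $\delta''(J)\otimes\frac12$. Here $\delta''(J)=\sum J_{vv'}$, summed over unordered pairs of distinct legs with equal labels.

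**(F4)** [2, Theorem 3.14(1)] Let $J$ be a connected diagram of even degree $n\ge2$, drawn with a line symmetry $r$ that fixes no leg. Then
$$\sum_{\{v,r(v)\}}J_{v\,r(v)}\in\operatorname{Ker}\mathfrak s_{n+1}.$$
Each summand has order at most 2.

**Words.** We regard $f\in T_m$ as the function sending a word to its coefficient in $f$, and extend this function linearly. We call $f$ *cyclic* if $f(AB)=f(BA)$ for all words $A,B$. Let $\Gamma_m\subset T_m$ be the space of functions invariant under all permutations of positions. We write $[x,y]=xy+yx$.

Let $*$ be the shuffle product. Concatenation binds more tightly than any other product. Put
$$f_A(B)=f(A*B),\qquad A\succ Bb=(A*B)b\quad(b\in X).$$
For a letter $a$ and nonempty words $A,B$ we have
$$A*B=A\succ B+B\succ A,\qquad A\succ(a\succ B)=(A*a)\succ B,\qquad a\succ B=a*B+Ba. \tag{1}$$

**The Hopf algebra $T$.** We use the following standard facts; see [7, §6] and [8]. The coproduct $\Delta$ dual to $*$ makes $T$ a Hopf algebra, with antipode $S(u)=\bar u$. An element $f\in T_m$, $m\geq1$, is primitive if and only if $f(A*B)=0$ for all nonempty $A,B$.

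The primitive elements form the free restricted Lie algebra $\mathcal P=\bigoplus\mathcal P_k$. A basis of $\mathcal P$ is given by the powers $\ell^{2^j}$, where $\ell$ runs over a homogeneous basis of $L$. For any ordered basis of $\mathcal P$, the strictly increasing products form a basis of $T$, called the PBW basis. Witt's formula gives
$$\dim L_k=\frac{N^k}{k}+O(N^{k/2}),\qquad \dim\mathcal P_k=\frac{N^k}{k}+O(N^{k/2}). \tag{2}$$

## 3. Lie polynomials lie in the kernel

**Proposition 3.** *$L_m\subset K_m$ for $m\ge2$.*

*Proof.* Let $t$ be a rooted binary tree with $m$ labelled leaves, and let $[t]\in L_m$ be its iterated bracket. Glue $t$ to its mirror image along the roots. The result is a symmetric tree $J$ of degree $2m-2$ to which (F4) applies.

Let $v$ be a leaf of $t$, with label $a_v$. Let $t_1,\dots,t_k$ be the subtrees hanging off the path from the root to $v$, in order, and put $p_v=[t_1]\cdots[t_k]$. Induction on $t$, using $[x,y]=xy+yx$, gives
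$$[t]=\sum_v p_va_v .$$

The diagram $J_{v\,r(v)}$ is a circle carrying $t_1,\dots,t_k$, then a leg $a_v$, then the mirror images of $t_k,\dots,t_1$. Use IHX and AS to replace $t_1,\dots,t_k$ by an integral combination $\sum_A n_AA$ of rows of legs. This combination reduces to $p_v$ modulo 2. Making the mirror-image moves on the other side gives
$$J_{v\,r(v)}=\pm\sum_{A,B}n_An_B\,O(Aa_v\bar B).$$
These wheels have an odd number of legs, so AS gives $O(Aa_v\bar B)=-O(Ba_v\bar A)$. Thus the terms with $A\ne B$ cancel, and the remaining terms have order at most 2. Hence $J_{v\,r(v)}=o(p_va_v)$. By (F4), $o([t])\in\operatorname{Ker}\mathfrak s_{2m-1}$. ∎

## 4. Linear equations for the kernel

For $f\in T_m$ and nonempty words $A,B$ of total length $m$, define
$$\Theta_f(A,B)=f\bigl((A+\bar A)\succ B\bigr),$$
$$\Phi_f(A,B)=f(AB+BA)+\Theta_f(A,B)+\Theta_f(B,A).$$
Extend both bilinearly, and set $\Theta_f(\varnothing,B)=0$. Let
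$$E_m=\{w\in T_m:\Phi_w=0\}.$$

**Proposition 4.** *$K_m\subset E_m$.*

*Proof.* The equation $\Phi_w(A,A)=0$ holds for every $w$. Fix distinct nonempty words $A,B$ of total length $m$.

*An integral weight system.* A *state* of a Jacobi diagram is a set $\sigma$ of trivalent vertices. Reverse the cyclic order at the vertices of $\sigma$ and thicken the diagram to an oriented ribbon graph. Each boundary component then carries a cyclic word of leg labels.

Sum these collections of cyclic words over all states, with signs $(-1)^{|\sigma|}$. The sum respects AS and IHX: it is the $\mathfrak{gl}$ weight system (cf. [6]). It also respects the self-loop relation, because the two choices at the vertex of a loop cancel.

For a two-loop diagram $J$ of degree $2m$, let $c(J)$ be the signed number of states with exactly three boundary components, carrying the cyclic words $\varnothing,\hat A,\hat B$. Replacing $\sigma$ by its complement preserves the sign and reverses all boundary words. Our three words are invariant under reversal, so $c(J)$ is even. We obtain a homomorphism
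$$\psi=c/2:\mathcal A_{2m,2}\to\mathbb Z.$$
By (F3), $\psi(\delta''o(w))\equiv0\pmod 2$ for $w\in K_m$. It remains to prove that
$$\psi(\delta''O(\hat u))\equiv\Phi_u(A,B)\pmod2$$
for each word $u$ of length $m$.

*Computing $\delta''$.* The reflection of the wheel $O(\hat u)$ acts on the pairs of legs with equal labels. The pairs that it does not preserve cancel modulo 2. What remains is one term for each factorization $u=PaQb$, where $a,b$ are letters. This term is a theta graph whose edges $e_1,e_2,e_3$ carry the legs
$$\bar PP,\qquad a,\qquad Qb\bar Q .$$
The reflection exchanges the two vertices of the theta graph and preserves each edge.

*Computing $\psi$.* A state has three boundary components exactly when the theta graph is thickened in a planar way. Dividing by 2 amounts to fixing one of the two planar thickenings. Let $F_{ij}$ be the face between $e_i$ and $e_j$. A state now assigns each leg to one of its two adjacent faces.

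The reflection permutes these assignments and reverses their boundary words. So, modulo 2, only symmetric assignments count. In a symmetric assignment, a face has an odd number of legs exactly when it contains just one of the two central legs $a,b$. Its boundary word is then $\hat W$, where $W$ is read along half of its boundary, ending at that central leg. The cyclic word $\hat W$ determines $W$; for $|W|\ge2$ this follows from (F2).

We need one empty face and two odd faces. The possibilities are as follows. Here $(P',P'')$ runs over the splittings of the positions of $P$ into two complementary subwords, and likewise for $(Q',Q'')$.

| Empty face | Words $W$ of the two odd faces |
|---|---|
| $F_{13}$ | $Pa$ and $Qb$ |
| $F_{23}$ | $P'a$ and $P''Qb$ |
| $F_{12}$ | $\overline{Q'}a$ and $PQ''b$ |

Write $u=Ub$ and sum over the position of $a$.

* The first row lists all factorizations of $u$ into two nonempty words.
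* The second lists the pairs $\{U',U''b\}$ over all splittings of $U$ with $U'\ne\varnothing$. Here $a$ is the last letter of $U'$.
* The third lists the pairs $\{\overline{U'},U''b\}$ over the same splittings. Here $a$ is the first letter of $U'$.

The number of occurrences of $\{A,B\}$ is therefore, modulo 2, the coefficient of $u$ in
$$AB+BA+(A+\bar A)\succ B+(B+\bar B)\succ A.$$
This coefficient is $\Phi_u(A,B)$. ∎

## 5. Splitting a solution into a primitive part and a cyclic part

Put
$$Z_m=\{z\in T_m: z\text{ is cyclic and }\Theta_z=0\}.$$

**Proposition 5.** *For $m\ge4$,*
$$\dim E_m\le\dim\mathcal P_m+\dim Z_m+N^m\Bigl((3/4)^{\lfloor(m-4)/3\rfloor}+\sum_{n\ge m/2}\frac{n+1}{2^n}\Bigr).$$

The proof occupies this section.

### 5.1. Four formulas

Let $\sum'$ denote the sum over factorizations $A=A_1A_2$ into two nonempty words.

**Lemma 6.**

(a) *For nonempty $A$ and any $B$,*
$$B\succ A=B\bar A+{\sum}'A_1*B\bar A_2.$$
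*In particular, $A+\bar A=\sum'A_1*\bar A_2$.*

(b) *If $f=\bar f$, then*
$$\Phi_f(A,B)=f_{A+\bar A}(B)+{\sum}'\bigl(f_{\bar A_1}(A_2B)+f_{\bar A_2}(BA_1)\bigr).$$

(c) *If $f$ is cyclic and $a,e$ are letters, then $f_a(eB+Be)=f([a,e]B)$. Moreover, the function $B\mapsto f(a\succ B)$ is cyclic.*

(d) *If $f=\bar f$ is cyclic and $c$ is a letter, then*
$$\Phi_f(Ac,B)=\Theta_f(Ac,B)+\Theta_f(A,Bc).$$

*Proof.* (a) Induct on $|A|$. For a letter $c$ we have $B\succ c=Bc$, and
$$B\succ Ac=A\succ Bc=A*Bc+Bc\succ A.$$
The second assertion is the case $B=\varnothing$.

(b) By (1) and (a),
$$A\succ B+B\succ A=A*B,$$
$$\bar A\succ B=\bar A*B+BA+{\sum}'\bar A_2*BA_1,$$
$$\bar B\succ A=\bar B\bar A+{\sum}'A_1*\bar B\bar A_2.$$
Substitute these in $\Phi_f$, reversing the words in the last line.

(c) We have $a*eB=aeB+e(a*B)$ and $a*Be=(a*B)e+Bea$. This gives the first claim. The second holds because $f(a\succ B)$ is the sum of $f$ over the insertions of $a$ into the gaps of the cyclic word $B$.

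(d) Here $f(Yc)=f(\bar Yc)$ for all $Y$. Hence
$$\Theta_f(B,Ac)=f\bigl(((A+\bar A)*B)c\bigr)=\Theta_f(A,Bc).$$
Also $f(AcB+BAc)=0$. ∎

### 5.2. A cochain attached to a solution

Let $w\in E_m$. For a letter $a$ we have $\Phi_w(a,B)=w(aB)+w(\bar Ba)$. Thus $w=\bar w$. Lemma 6(b) with $A=ca$ gives
$$w_{a*c}(B)=w_c(aB)+w_a(Bc). \tag{3}$$

For a function $F$ of two words, put
$$\partial_aF(A,B)=F(a*A,B)+F(A,a*B).$$
By (1), $\partial_a\Theta_w(A,B)=w\bigl(((A+\bar A)*B)a\bigr)$. Also
$$(a*A)B+A(a*B)=a*AB+AaB.$$
So $\partial_a\Phi_w=0$ reads
$$w_a(AB+BA)+w(AaB+BaA)+w\bigl((\bar A*B+A*\bar B)a\bigr)=0.$$
This also holds when $A$ or $B$ is empty, since $w=\bar w$. Now apply $\partial_c$, which kills the last term. For all words $A,B$ of total length $m-2$, we obtain
$$w_{a*c}(AB+BA)+w_a(AcB+BcA)+w_c(AaB+BaA)=0. \tag{4}$$

For letters $a,e$, define
$$\omega(a,e;B)=w_a(eB+Be).$$
In view of Lemma 6(c), we seek a cyclic $z$ with $z([a,e]B)=\omega(a,e;B)$.

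Equation (4) with $A=\varnothing$, and equation (3) with $a=c$, give
$$\omega(a,e;B)=\omega(e,a;B),\qquad\omega(a,a;B)=0. \tag{5}$$
We also have
$$\omega(c,a;eB+Be)+\omega(c,e;aB+Ba)+\omega(a,e;cB+Bc)=0. \tag{6}$$
To see this, replace $\omega(c,a;Be)$ by $\omega(a,c;Be)$ and expand. The left side becomes
$$w_c(aeB+eaB+aBe+Bae)+w_a(Bec+ecB+eBc+Bce).$$
This is the left side of (4) with $A=e$, after substituting (3).

The remaining obstruction to finding $z$ is
$$\kappa(a,e,c,d;P,Q)=\omega(a,e;P[c,d]Q)+\omega(c,d;Q[a,e]P),$$
where $a,e,c,d$ are letters and $|P|+|Q|=m-4$.

**Lemma 7.** *The linear map $w\mapsto\kappa$ on $E_m$ has rank at most $N^m(3/4)^{\lfloor(m-4)/3\rfloor}$.*

*Proof.* *Symmetry in the four letters.* Sum (4) over
$$(A,B)=(P,dQe),\quad(Pd,Qe),\quad(eP,dQ),\quad(ePd,Q).$$
The $w_{a*c}$ terms cancel. The $w_a$ terms give
$$\omega(a,e;P[c,d]Q)+\omega(a,d;Q[c,e]P).$$
The $w_c$ terms give the same expression with $a$ and $c$ exchanged. Hence
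$$\kappa(a,e,c,d;P,Q)=\kappa(c,e,a,d;P,Q).$$
Together with (5), this shows that $\kappa$ is symmetric in its four letters. Write $\kappa(I;P,Q)$, where $I$ is their multiset.

*Dependence on $P$ and $Q$.* Given letters $x_1,\dots,x_5$, let $I_i$ consist of all of them except $x_i$. Put
$$\phi_i=\kappa(I_i;x_iP,Q)+\kappa(I_i;P,Qx_i).$$
Choose three indices, with letters $x,y,h$, and call the other two letters $c,d$. The sum of the three corresponding $\phi_i$ is
$$\sum_{\text{cyclic in }x,y,h}\Bigl(\omega\bigl(x,y;\,hP[c,d]Q+P[c,d]Qh\bigr)+\omega\bigl(c,d;\,Q[[x,y],h]P\bigr)\Bigr).$$
It vanishes by (6) and the Jacobi identity. Since any three of the five $\phi_i$ sum to zero, they are all equal, and hence all zero.

Therefore $\kappa(I;P,Q)=\kappa_I(QP)$, where $\kappa_I(Y):=\kappa(I;\varnothing,Y)$. The definition of $\kappa$ gives $\kappa(I;P,Q)=\kappa(I;Q,P)$, so $\kappa_I$ is cyclic.

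*Vanishing on an ideal.* In the sum
$$\kappa(a,e,c,d;P,Q[x,y]R)+\kappa(c,d,x,y;Q,R[a,e]P)+\kappa(x,y,a,e;R,P[c,d]Q),$$
each $\omega$-term occurs twice. Thus
$$\kappa_{aecd}([x,y]RPQ)+\kappa_{cdxy}([a,e]PQR)+\kappa_{xyae}([c,d]QRP)=0.$$
Add the cases $(Q,R)=(h,\varnothing)$ and $(Q,R)=(\varnothing,h)$, where $h$ is a letter. The result is
$$\kappa_{aecd}\bigl([[x,y],h]P\bigr)=0.$$
By cyclicity, each $\kappa_I$ vanishes on the two-sided ideal generated by $L_3$.

Since $\dim L_3=(N^3-N)/3\ge N^3/4$, we have $\dim T_3/L_3\le\frac34N^3$. Cutting words into blocks of length three shows that $\kappa_I$ lies in a space of dimension at most $N^{m-4}(3/4)^{\lfloor(m-4)/3\rfloor}$. There are at most $N^4$ choices of $I$. ∎

### 5.3. The cyclic part

**Lemma 8.** *To each $w\in E_m$ with $\kappa=0$ one can assign a cyclic $z\in T_m$, depending linearly on $w$, such that $z+\bar z\in\Gamma_m$ and $(w+z)_a$ is cyclic for every letter $a$.*

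*Proof.* For $1\le i<m$, define a map $\tau_i$ of $X^m\times\mathbb F_2$ by
$$\tau_i(PaeQ,\epsilon)=\bigl(PeaQ,\ \epsilon+\omega(a,e;QP)\bigr),\qquad |P|=i-1.$$
These maps are involutions by (5). They satisfy $(\tau_i\tau_{i+1})^3=1$ by (6). They commute for $|i-j|\ge2$ because $\kappa=0$. Hence they define an action of the symmetric group.

Order $X$, and let $u_0$ be a nondecreasing word. Its stabilizer is generated by adjacent transpositions of equal letters. By (5), these fix $(u_0,0)$. So the orbit of $(u_0,0)$ is the graph of a function on the rearrangements of $u_0$.

Together these functions give the unique $z\in T_m$ that vanishes on nondecreasing words and satisfies
$$z(P[a,e]Q)=\omega(a,e;QP). \tag{7}$$
By uniqueness, $z$ depends linearly on $w$.

Let $Y$ have length $m-1$. Let $Y_i$ be its rotation starting at the $i$-th letter, with $Y_m=Y_1$. Moving a letter $a$ across $Y$ and using (7) gives
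$$z(aY)+z(Ya)=\sum_{i=1}^{m-1}\bigl(w_a(Y_i)+w_a(Y_{i+1})\bigr)=0.$$
So $z$ is cyclic.

Since $w=\bar w$, we have $\omega(a,e;\bar B)=\omega(a,e;B)$. Thus $\bar z$ also satisfies (7), and $z+\bar z\in\Gamma_m$. Finally, Lemma 6(c) and (7) give $z_a(eB+Be)=w_a(eB+Be)$. So $(w+z)_a$ is cyclic. ∎

### 5.4. The primitive part

Write $v=w+z$. Define subspaces of $E_m$ by
$$U_0=\{w:\kappa=0,\ z=\bar z\},$$
$$U_k=\{w\in U_0: v_F=0\text{ for all words }F\text{ with }1\le|F|\le k\}.$$
On $U_0$ we have $v=\bar v$ and $\Phi_v=\Phi_z$.

**Lemma 9.** *Let $1\le k\le m/2$ and $w\in U_{k-1}$. Then $v_F\in\Gamma_{m-k}$ for every word $F$ of length $k$.*

*Proof.* By Lemma 6(a), $v_{A+\bar A}=0$ for $|A|\le k$. If $k\ge2$, the same holds for $|A|=k+1$, because in each factorization one of $A_1,A_2$ is shorter than $k$.

Lemma 6(b) now gives $\Phi_z(A,B)=\Phi_v(A,B)=0$ for $|A|\le k$. By Lemma 6(d) and induction on $|A|$,
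$$\Theta_z(A,B)=0\ \text{ for }|A|\le k,\qquad\Theta_z(A,B)=\Phi_v(A,B)\ \text{ for }|A|=k+1. \tag{8}$$

*The case $k=1$.* Take $A=cd$. Since $v_c$ is cyclic, (8) and Lemma 6(b) give
$$z\bigl(c\succ(d\succ B)\bigr)=v_c(d*B)+v_c(dB)+v_d(Bc)=v_c(d\succ B)+v_d(Bc).$$
By Lemma 6(c), the left side and $v_c(d\succ B)$ are cyclic functions of $B$. Hence so is $v_d(Bc)$.

Thus $v_d$ is invariant under rotation of its first $m-2$ positions. By Lemma 8, it is also invariant under rotation of all $m-1$ positions. These two cycles generate the symmetric group, so $v_d\in\Gamma_{m-1}$.

*The case $k\ge2$.* For $|G|=k-1$, (8) and Lemma 6(b) give
$$\Theta_z(cGd,B)=v_{cG}(dB)+v_{Gd}(Bc).$$
Sum this over the words $cGd$ occurring in $e*F$, where $e$ is a letter and $|F|=k$. By (1) and (8), the left side is
$$\Theta_z(e*F,B)=\Theta_z(F,e\succ B)=0.$$

Write $F=F'b$, so that $e*F=Fe+(e*F')b$. Since $v_e=0$, we have $v_{e*F'}=0$. So the first term on the right sums to $v_F(eB)$. In the same way, the second sums to $v_F(Be)$. Hence $v_F$ is cyclic.

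Finally, $v_a=0$ implies $(v_F)_a=0$ for every letter $a$. Lemma 6(c) then gives $v_F([a,e]B)=0$. A cyclic function that is invariant under an adjacent transposition lies in $\Gamma_{m-k}$. ∎

*Proof of Proposition 5.* Let $w\in U_{\lfloor m/2\rfloor}$. Then $v$ vanishes on every shuffle of two nonempty words, so $v\in\mathcal P_m$. Lemma 6(b) gives $\Phi_z=\Phi_v=0$, and Lemma 6(d) then gives $\Theta_z=0$. Hence
$$U_{\lfloor m/2\rfloor}\subset\mathcal P_m+Z_m.$$

By Lemmas 7, 8 and 9, the codimension of this subspace in $E_m$ is at most
$$N^m(3/4)^{\lfloor(m-4)/3\rfloor}+\sum_{k=0}^{\lfloor m/2\rfloor}N^k\dim\Gamma_{m-k}.$$
The proposition follows because, for $N\ge2$,
$$\frac{\dim\Gamma_n}{N^n}=\prod_{j=1}^n\frac{N+j-1}{jN}\le\prod_{j=1}^n\frac{j+1}{2j}=\frac{n+1}{2^n}.\qquad∎$$

## 6. There are few cyclic solutions

**Proposition 10.** *$\dim Z_m=O(N^mm^{-4/3})$.*

We first need an injectivity statement.

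**Lemma 11.** *For $j\ge1$, let $W=\mathcal P_j\oplus\dots\oplus\mathcal P_{2j-1}$. The bracket $\Lambda^2W\to\mathcal P$ is injective.*

*Proof.* The map $x\wedge y\mapsto x\otimes y+y\otimes x$ is injective. So it suffices to show that multiplication $T\otimes W\to T$ is injective.

Order a homogeneous basis of $\mathcal P$ by increasing degree, and let $(y_\alpha)$ be the part lying in $W$. Suppose $\sum x_\alpha y_\alpha=0$ is a nontrivial homogeneous relation of degree $n$. Let $r$ be the largest degree of a $y_\alpha$ with $x_\alpha\ne0$.

Write $x_\alpha=\sum_{|A|=n-r}A\,x_{\alpha,A}$. Then $\sum_\alpha x_{\alpha,A}y_\alpha=0$ for each word $A$. Each nonzero $x_{\alpha,A}$ has degree $r-\deg y_\alpha<j$. It is therefore a combination of PBW monomials in basis elements of degree less than $j$. Multiplying such monomials on the right by the $y_\alpha$ gives distinct PBW monomials. Hence every $x_{\alpha,A}$ is zero, a contradiction. ∎

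*Proof of Proposition 10.* Write $z\in Z_m$ as $z=\sum_{b\in X}y_b\,b$, with $y_b\in T_{m-1}$. Cyclicity and $\Theta_z=0$ give
$$\sum_b[b,y_b]=0,\qquad\bigl((1+S)\otimes1\bigr)\Delta y_b=0\quad\text{for all }b. \tag{9}$$

*Leading terms.* Filter $T$ by the spans of products of at most $d$ primitive elements. The associated graded algebra is the exterior algebra $\Lambda\mathcal P$.

The *type* of a PBW monomial is the partition formed by the degrees of its factors. Let $\Lambda_\lambda\subset\Lambda\mathcal P$ be the summand of type $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$. Order the partitions of $m-1$ first by their number of parts, and then lexicographically.

For $z\ne0$, let $\lambda$ be the largest type occurring in any $y_b$, and let $d$ be its number of parts. Let $\sigma_b\in\Lambda^d\mathcal P$ be the class of $y_b$, and let $\sigma_{b,\lambda}$ be its component in $\Lambda_\lambda$. Call
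$$\sum_b b\otimes\sigma_{b,\lambda}\in T_1\otimes\Lambda_\lambda$$
the leading term of $z$. Then $\dim Z_m$ is the sum, over $\lambda$, of the dimensions of the spaces of leading terms of type $\lambda$.

*Claim 1: $\lambda_r\ge2\lambda_{r+1}$ for $1\le r<d$.*

For primitive $x_1,\dots,x_d$ we have $S(x_1\cdots x_d)=x_d\cdots x_1$. So $((1+S)\otimes1)\Delta$ lowers the total filtration degree by one. One component of the induced graded map is
$$\beta:\Lambda^d\mathcal P\longrightarrow\Lambda^2\mathcal P\otimes\Lambda^{d-2}\mathcal P\xrightarrow{[\ ,\ ]\otimes1}\mathcal P\otimes\Lambda^{d-2}\mathcal P,$$
where the first arrow is exterior comultiplication. By (9), $\beta(\sigma_b)=0$ for every $b$.

Suppose $\lambda$ has two parts $i,j$ with $j\le i<2j$. Let $\mu$ be obtained by removing them. The component of $\beta(\sigma_b)$ in $\mathcal P_{i+j}\otimes\Lambda_\mu$ comes from the types $\mu\cup\{i',j'\}$ with $i'\ge j'$ and $i'+j'=i+j$. If $i'>i$, such a type is larger than $\lambda$ and does not occur. For the remaining types, $j\le j'\le i'<2j$.

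By Lemma 11, the comultiplication of $\sigma_b$ therefore has zero component in $(\Lambda^2\mathcal P)_{i+j}\otimes\Lambda_\mu$. In particular, $\sigma_{b,\lambda}$ is killed by
$$\Lambda_\lambda\to\Lambda_{(i,j)}\otimes\Lambda_\mu.$$
This map is a tensor product of comultiplications $\Lambda^{r+s}\mathcal P_k\to\Lambda^r\mathcal P_k\otimes\Lambda^s\mathcal P_k$, which are injective in every characteristic. Thus $\sigma_{b,\lambda}=0$ for all $b$, contradicting the choice of $\lambda$. This proves Claim 1.

In particular, the parts of $\lambda$ are distinct, and $\Lambda_\lambda=\mathcal P_{\lambda_1}\otimes\dots\otimes\mathcal P_{\lambda_d}$. Let $D_k$ be the kernel of the bracket $T_1\otimes\mathcal P_k\to\mathcal P_{k+1}$.

*Claim 2: the leading term lies in $D_{\lambda_1}\otimes\mathcal P_{\lambda_2}\otimes\dots\otimes\mathcal P_{\lambda_d}$.*

By (9), $\sum_b\operatorname{ad}_b\sigma_b=0$, where $\operatorname{ad}_b$ acts on $\Lambda\mathcal P$ as a derivation. Take the component of type $(\lambda_1+1,\lambda_2,\dots,\lambda_d)$. Any contributing type other than $\lambda$ has first part $\lambda_1+1$, so it is larger than $\lambda$ and does not occur. The contribution of $\lambda$ is the bracket of $b$ with the factor $\mathcal P_{\lambda_1}$. This proves Claim 2.

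*Counting.* The image of $T_1\otimes\mathcal P_k$ under the bracket contains $L_{k+1}$. By (2), there are constants $C_1,C_2$ such that
$$\dim D_k\le N\dim\mathcal P_k-\dim L_{k+1}\le C_1\frac{N^{k+1}}{k^2},$$
$$\dim\mathcal P_k\le\rho_kN^k,\qquad\text{where }\rho_k=\frac1k+C_22^{-k/2}.$$

Let $G(n)$ be the sum of $\rho_{k_1}\cdots\rho_{k_s}$ over all sequences of positive integers with $k_1\le n$ and $k_r\ge2k_{r+1}$. The empty sequence is included and contributes 1. By Claim 1, $\lambda_1>(m-1)/2$. Also, $\lambda$ is determined by $(\lambda_2,\dots,\lambda_d)$. Hence
$$\dim Z_m\le\frac{4C_1N^m}{(m-1)^2}\,G(m).$$

It remains to show that $G(n)=O(n^{2/3})$. We have
$$G(n)=G(n-1)+\rho_nG(\lfloor n/2\rfloor).$$
Choose $n_0\ge2$ such that $n\rho_n\le1.05$ for $n\ge n_0$. Since $1.05\cdot2^{-2/3}<2/3$, for these $n$ we get
$$\rho_n(n/2)^{2/3}\le\tfrac23n^{-1/3}\le n^{2/3}-(n-1)^{2/3}.$$
Choose $C_3$ with $G(n)\le C_3n^{2/3}$ for $1\le n\le n_0$. By induction, the same bound holds for all $n\ge1$. ∎

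## 7. Proofs of the main results

*Proof of Theorem 1.* Propositions 3 and 4 give $L_m\subset K_m\subset E_m$. For $m\ge4$, Propositions 5 and 10 give
$$\dim E_m\le\dim\mathcal P_m+O(N^mm^{-4/3}).$$
By (2), both $\dim\mathcal P_m$ and $\dim L_m$ equal $N^m/m+O(N^{m/2})$. Since $N^{m/2}\le N^m2^{-m/2}$, the theorem follows for $m\geq4$. The cases $m=2,3$ are covered by enlarging $C$. ∎

*Proof of Corollary 2.* (1) By (F2), the rank is $N^m-\dim K_m$.

(2) By (5), every $w\in K_m$ satisfies $w_a(aB)=w_a(Ba)$. Choose letters $a\ne b$.

* For even $m\ge4$, take $w=a^{m-1}b+ba^{m-1}$ and $B=a^{m-3}b$.
* For odd $m\ge5$, take $w=a^{m-2}b^2+b^2a^{m-2}$ and $B=a^{m-4}b^2$.

In both cases $w_a(aB)=1$. Every word in $a*Ba$ begins and ends with $a$, so $w_a(Ba)=0$. Thus $w\in R_m\setminus K_m$.

(3) Project $\operatorname{Ker}\mathfrak s_{2m-1}$ to the one-loop part. By (F1) and (F2), the image is $o(M)$ for some subspace $M\subset T_m$. By [2, Theorem 1.1], every element of $o(R_m)$ differs from an element of $\operatorname{Ker}\mathfrak s_{2m-1}$ by two-loop diagrams. Hence $R_m\subset M$.

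The subgroup $\bigoplus_l\operatorname{Ker}\mathfrak s_{2m-1,l}$ projects onto $o(K_m)$. So the quotient group surjects onto $M/K_m$, which has dimension at least $\dim R_m-\dim K_m$. Now apply part (2) and Theorem 1. ∎
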